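\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Example,sibling=thm,style=definition]{ex}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}[2]{\mathcal{M}_{{#1},{#2}}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{{#1},{#2}}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}^1}
\newcommand{\Nef}{\overline{\operatorname{Nef}}_1}
\DeclareMathOperator{\rank}{rank}

\title{Holomorphic one-forms and the effective cone of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mullane's theorem that $\Eff(\Mbar{g}{n})$ is not polyhedral for $g\geq2$ and $n\geq2$. A holomorphic one-form on a single curve produces a parabola of nef curve classes through the fibre class of a forgetful morphism. That class is extremal, which is impossible in a polyhedral cone.
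\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The cone of pseudoeffective divisors carries much of the birational information about a projective variety, and a first question is whether finitely many classes generate it. A negative answer shows in particular that the variety is not a Mori dream space~\cite{HK}. Mullane~\cite{Mu20} proved that the answer is negative for $\Mbar{g}{n}$ as soon as $g\geq2$ and $n\geq2$. We give a proof that treats all $n$ at once. It rests on Riemann--Roch for curves, Serre's theorem on global generation, and the fact that $\sqrt{-1}\int\beta\wedge\overline{\beta}\geq0$ for a holomorphic one-form $\beta$ on a curve.

\subsection{History}
Infinitely many extremal effective divisors on $\Mbar{g}{n}$ were found by Chen and Coskun~\cite{CC} for $g=1$, $n\geq3$, and by Mullane~\cite{Mu17} for $g\geq2$, $n\geq g+1$. To reach $n\geq2$, Mullane~\cite{Mu20} turned to the dual cone. He showed that the fibre of a forgetful morphism spans an extremal ray of that cone, and that the pseudoeffective divisors orthogonal to it do not span a hyperplane. His first step computes the classes of two infinite families of Hurwitz divisors using admissible covers. His second studies covering curves and base loci on $\Mbar{g}{2}$, and passes to larger $n$ by gluing morphisms and an approximation lemma.

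In genus zero, non-polyhedrality was proved by Castravet, Laface, Tevelev and Ugaglia~\cite{CLTU} for $n\geq10$ and by Mullane~\cite{Mu25} for $n\geq8$. The latter paper puts both steps in a general setting. For the first, it shows by a short argument that the general fibre of a morphism of relative dimension one is always extremal~\cite[Theorem 3.4]{Mu25}; see also Fulger and Lehmann~\cite[Corollary 5.4]{FL}, who rely on work of Peternell. For the second, it determines the effective divisors orthogonal to the fibre, and then passes to pseudoeffective classes by a theorem of Debarre, Jiang and Voisin~\cite[Theorem 5.1]{DJV}. Applying this method to the forgetful morphism is the shortest route to the results below that we know from the literature, and its main difficulty lies in that last theorem.

There is a parallel result for surfaces. Rabindranath~\cite{Ra} used nef divisors of Vojta to show that, for a curve $C$ of genus at least two, the pseudoeffective cone of $C\times C$ fails to be polyhedral at the class of a fibre.

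\subsection{Main results}
Write $F$ for the class of a general fibre of $\pi:\Mbar{g}{n}\longrightarrow\Mbar{g}{n-1}$, the morphism forgetting the last point, and $\rho$ for the Picard number. As in~\cite{Mu20}, set
$$F^\vee:=\{D\in\Eff(\Mbar{g}{n})\mid F\cdot D=0\},$$
and let $F^\vee\otimes\RR$ denote the linear span of this face.

\begin{restatable}{thm}{Dual}\label{Thm:dual}
If $g\geq2$ and $n\geq2$, then $\rank(F^\vee\otimes\RR)=\rho(\Mbar{g}{n})-n$.
\end{restatable}

\begin{restatable}{thm}{Extremal}\label{Thm:extremal}
If $g\geq2$ and $n\geq1$, then $F$ spans an extremal ray of $\Nef(\Mbar{g}{n})$.
\end{restatable}

Together they give the main theorem of~\cite{Mu20}.

\begin{restatable}{cor}{NonPoly}\label{Cor:main}
Let $g\geq2$ and $n\geq2$. Then $\Nef(\Mbar{g}{n})$ is not polyhedral at $F$. In particular, neither $\Nef(\Mbar{g}{n})$ nor $\Eff(\Mbar{g}{n})$ is a polyhedral cone, rational or otherwise.
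\end{restatable}

Theorem~\ref{Thm:dual} sharpens \cite[Theorem 1.1]{Mu20}, which places the rank between $\rho-n$ and $\rho-2$. Theorem~\ref{Thm:extremal} is \cite[Theorem 1.2]{Mu20}. Our contribution is the proof of Theorem~\ref{Thm:dual}. It involves no study of the effective divisors orthogonal to $F$, so the passage from effective to pseudoeffective classes, made by base loci in~\cite{Mu20} and by~\cite{DJV} in~\cite{Mu25}, does not arise. Corollary~\ref{Cor:main} does not even require the generators of the Picard group. We outline the two arguments.

\subsection{Proof of Theorem~\ref{Thm:dual}}
Fix a very general pointed curve $C$ with a holomorphic one-form $\alpha\neq0$, and let the $i$th and $n$th marked points move to positions $x$ and $y$. This gives a test surface, which for $n=2$ is the surface $C\times C$ of~\cite{Mu20}. A divisor cuts out a curve on the surface, and we integrate $|x^*\alpha+t\,y^*\alpha|^2$ over that curve. The result is a nef curve class depending quadratically on $t\in\RR$ and equal to $F$ at $t=0$. Its derivative at $t=0$ must therefore vanish on $F^\vee$. Each $i<n$ gives one new linear condition in this way.

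The positivity used here is classical. For integral $t$, summing these forms over an orthonormal basis of one-forms gives the pullback of the theta class under the map $(x,y)\mapsto x+ty$ to the Jacobian. These nef classes on $C\times C$ appear in~\cite{FM}, where they are derived from~\cite{DELV}. They play for us the part that Vojta's divisors play in~\cite{Ra}.

\subsection{Proof of Theorem~\ref{Thm:extremal}}
A divisor of positive degree on $F$ has a multiple that becomes effective after adding a pullback from $\Mbar{g}{n-1}$. A nef summand of $F$ vanishes on such pullbacks. It is therefore nonnegative on a half-space, and this determines it up to a scalar. This is the argument of~\cite[Theorem 3.4]{Mu25}, which we write out in full in \S\ref{Sec:extremality}.

\section{Divisors and curves on $\Mbar{g}{n}$}
We work over $\CC$ with $g\geq2$. After fixing notation, we construct the nef classes on which the paper depends.

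\subsection{Divisor classes}\label{Sec:classes}
The coarse space of $\Mbar{g}{n}$ is an irreducible $\QQ$-factorial projective variety with the same rational Picard group as the stack. As a morphism of stacks, $\pi$ is the universal curve, and its $j$th section has image the boundary divisor $\delta_{0:\{j,n\}}$, where the $j$th and $n$th points lie on a rational tail~\cite{Kn}. We normalise $F$ to be the class of a fibre of this universal curve. Let $\omega_j$ be the pullback of the cotangent class $\psi$ under the morphism $\Mbar{g}{n}\longrightarrow\Mbar{g}{1}$ that remembers only the $j$th point.

The space $N^1(\Mbar{g}{n})$ of real divisor classes modulo numerical equivalence is spanned by the Hodge class $\lambda$, the cotangent classes $\psi_1,\dots,\psi_n$ and the boundary divisors~\cite{AC87,AC98}. Since $\psi_j-\omega_j$ is a sum of boundary divisors, we may replace each $\psi_j$ by $\omega_j$. These generators are used only for the lower bound in Theorem~\ref{Thm:dual}.

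\subsection{Cones and duality}
For a projective variety $X$, the space of curve classes $N_1(X)$ is dual to $N^1(X)$, so a curve class may be defined by giving a linear function on $N^1(X)$. The cone $\Eff(X)$ is the closed convex cone generated by effective divisors. Its dual is $\Nef(X)\subset N_1(X)$, whose elements are called \emph{nef}. For example, $F$ is nef, because an irreducible curve of this class passes through a point outside any given divisor.

A cone is \emph{polyhedral} if finitely many linear inequalities define it. A closed convex cone is polyhedral if and only if its dual is. A cone is \emph{polyhedral at} a point if it agrees with a polyhedral cone in some neighbourhood of that point.

\subsection{Nef curves from one-forms}

\begin{prop}\label{Prop:parabola}
Let $n\geq2$ and $1\leq i\leq n-1$. There are classes $G_i,H_i\in N_1(\Mbar{g}{n})$ such that
$$B_t:=F+tG_i+t^2H_i$$
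is nef for every $t\in\RR$ and satisfies
\begin{equation}\label{Eq:numbers}
B_t\cdot\delta_{0:\{i,n\}}=(1+t)^2,\qquad B_t\cdot\delta_{0:\{j,n\}}=1\ \text{ for } j\neq i,n,\qquad B_t\cdot\omega_n=2g-2.
\end{equation}
\end{prop}

\begin{proof}
The classes of prime divisors are rational points of $N^1(\Mbar{g}{n})$, so there are countably many of them. Choose one prime divisor in each such class. Countably many divisors cannot cover a complex variety, so we may fix $[C,p_1,\dots,p_n]\in\M{g}{n}$ lying on none of the chosen ones.

Let $S$ be the blow-up of $C\times C$ at the $n-2$ points $(p_j,p_j)$ with $j\neq i,n$, and let $x,y:S\longrightarrow C$ be the two projections. Let $\Sigma_i$ be the proper transform of the diagonal, and for $j\neq i,n$ let $\Sigma_j$ be the proper transform of $C\times\{p_j\}$. These sections make $x:S\longrightarrow C$ a family of stable $(n-1)$-pointed curves. The family is a pullback of the universal curve $\pi$, which gives a morphism
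$$\iota:S\longrightarrow\Mbar{g}{n}.$$
On a dense open set, $\iota$ replaces $p_i$ by $x$ and $p_n$ by $y$; in particular its image contains $[C,p_1,\dots,p_n]$. By construction a fibre of $x$ pushes forward to $F$, and
$$\iota^*\delta_{0:\{j,n\}}=\Sigma_j\ \text{ for all } j<n,\qquad \iota^*\omega_n=y^*K_C.$$

For a holomorphic one-form $\beta$ write $|\beta|^2:=\sqrt{-1}\,\beta\wedge\overline{\beta}$. Choose $\alpha\in H^0(C,K_C)$ with $\int_C|\alpha|^2=1$. For $t\in\RR$ put $\alpha_t:=x^*\alpha+t\,y^*\alpha$, and define
$$B_t\cdot D:=\int_S c_1(\iota^*D)\wedge|\alpha_t|^2.$$
The form $|\alpha_t|^2$ is real and closed, and a numerically trivial divisor on $S$ has zero class in $H^2(S,\RR)$. Hence $B_t$ is a well-defined curve class, and it is a polynomial of degree at most two in $t$. If $\iota^*D$ is represented by a combination $\sum m_k\Gamma_k$ of irreducible curves, then
\begin{equation}\label{Eq:integral}
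B_t\cdot D=\sum_k m_k\int_{\Gamma_k}|\alpha_t|^2.
\end{equation}

Each integral in \eqref{Eq:integral} is nonnegative. None of the chosen prime divisors contains $\iota(S)$, so each pulls back to an effective $\QQ$-divisor and has nonnegative intersection with $B_t$. Their classes generate a dense subcone of $\Eff(\Mbar{g}{n})$, so $B_t$ is nef.

For $t=0$, the integral over $\Gamma_k$ is the degree of $x|_{\Gamma_k}$, which is the intersection number of $\Gamma_k$ with a fibre of $x$. Thus $B_0=F$, and we let $G_i$ and $H_i$ be the coefficients of $t$ and $t^2$ in $B_t$.

Finally, $x$ identifies each $\Sigma_j$, and also a general fibre of $y$, with $C$. On $\Sigma_i$ we have $y=x$, so $\alpha_t$ restricts to $(1+t)\alpha$. On the other curves $y$ is constant, so $\alpha_t$ restricts to $\alpha$. As $y^*K_C$ is numerically equivalent to $2g-2$ fibres of $y$, formula \eqref{Eq:integral} gives \eqref{Eq:numbers}.
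\end{proof}

The following example is not needed later, but it makes the classes explicit and provides a check.

\begin{ex}
For $n=2$ we have $\psi_j=\omega_j+\delta_{0:\{1,2\}}$, so
$$B_t\cdot\psi_1=(2g-2)t^2+(1+t)^2,\qquad B_t\cdot\psi_2=2g-2+(1+t)^2,\qquad B_t\cdot\delta_{0:\{1,2\}}=(1+t)^2,$$
while $B_t$ vanishes on $\lambda$ and on the other boundary divisors. In $\Mbar{2}{2}$, the divisor of hyperelliptic conjugate pairs has class $\psi_1+\psi_2-\lambda-3\delta_{0:\{1,2\}}-\delta_{1:\emptyset}$ (see \cite[\S2]{Mu20}), so its intersection with $B_t$ is $(1-t)^2$. This agrees with \eqref{Eq:integral}, because the hyperelliptic involution sends $\alpha$ to $-\alpha$.
\end{ex}

\section{The rank of the dual face}

\Dual*

\begin{proof}
We begin with the upper bound. Let $D\in F^\vee$ and $1\leq i\leq n-1$. By Proposition~\ref{Prop:parabola},
$$t\,(G_i\cdot D)+t^2\,(H_i\cdot D)\geq0\qquad\text{for all }t\in\RR.$$
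Taking $t$ small and of either sign gives $G_i\cdot D=0$. So the $n$ classes $F,G_1,\dots,G_{n-1}$ all vanish on $F^\vee$. Comparing coefficients in \eqref{Eq:numbers}, we find
$$F\cdot\omega_n=2g-2\neq0,\qquad G_i\cdot\omega_n=0,\qquad G_i\cdot\delta_{0:\{j,n\}}=\begin{cases}2&\text{if } j=i,\\ 0&\text{if } j\neq i.\end{cases}$$
These $n$ classes are therefore linearly independent, and the rank is at most $\rho(\Mbar{g}{n})-n$.

For the lower bound we use the generators of \S\ref{Sec:classes}. The classes $\lambda,\omega_1,\dots,\omega_{n-1}$ belong to $\pi^*N^1(\Mbar{g}{n-1})$. This space is spanned by pullbacks of ample divisors, and those lie in $F^\vee$. A boundary divisor other than the $\delta_{0:\{j,n\}}$ misses the general fibre of $\pi$, so it also lies in $F^\vee$. Hence $F^\vee\otimes\RR$ contains every generator apart from the $n$ classes $\omega_n,\delta_{0:\{1,n\}},\dots,\delta_{0:\{n-1,n\}}$, and its codimension is at most $n$.
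\end{proof}

\section{Extremality of the fibre}\label{Sec:extremality}

\Extremal*

\begin{proof}
We follow \cite[Theorem 3.4]{Mu25} and work on the coarse spaces. Suppose that $F=B+B'$ with $B$ and $B'$ nef, and let $A$ be a very ample line bundle on $\Mbar{g}{n-1}$. The class $\pi^*A$ is effective and $F\cdot\pi^*A=0$, so $B\cdot\pi^*A=0$.

Let $L$ be any line bundle with $F\cdot L>0$. The generic fibre of $\pi$ is an integral projective curve on which $L$ has positive degree, so Riemann--Roch gives $\pi_*(L^k)\neq0$ for some $k>0$. By Serre's theorem, $\pi_*(L^k)\otimes A^m$ is globally generated for large $m$, and then
$$H^0(\Mbar{g}{n},L^k\otimes\pi^*A^m)=H^0(\Mbar{g}{n-1},\pi_*(L^k)\otimes A^m)\neq0.$$
Since $B$ is nef, it follows that $k\,(B\cdot L)=B\cdot(kL+m\pi^*A)\geq0$.

Rational classes are dense in $N^1(\Mbar{g}{n})$, so $B$ is nonnegative on the whole half-space $\{D\mid F\cdot D\geq0\}$. It therefore vanishes on the hyperplane $\{D\mid F\cdot D=0\}$ and is a nonnegative multiple of $F$. The same holds for $B'$.
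\end{proof}

We can now deduce the main theorem, using only the upper bound in Theorem~\ref{Thm:dual}.

\NonPoly*

\begin{proof}
Suppose that in some neighbourhood of $F$ the nef cone is defined by finitely many inequalities $B\cdot D_k\geq0$. After shrinking the neighbourhood we may discard those that are strict at $F$, so that $F\cdot D_k=0$ for all $k$. If $B$ is any nef class, then $F+\varepsilon B$ is nef and lies in the neighbourhood for small $\varepsilon>0$, which gives $B\cdot D_k\geq0$. By duality each $D_k$ is pseudoeffective, and so $D_k\in F^\vee$.

As $n\geq2$, Theorem~\ref{Thm:dual} provides a curve class $G$, for instance $G_1$, that vanishes on $F^\vee$ and is not a multiple of $F$. For small $\varepsilon>0$ both classes $F\pm\varepsilon G$ lie in the neighbourhood and satisfy all the inequalities, so both are nef. The decomposition
$$F=\tfrac12(F+\varepsilon G)+\tfrac12(F-\varepsilon G)$$
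then contradicts Theorem~\ref{Thm:extremal}. Thus $\Nef(\Mbar{g}{n})$ is not polyhedral at $F$, and neither this cone nor its dual $\Eff(\Mbar{g}{n})$ is polyhedral.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC87}
E.~Arbarello and M.~Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology \textbf{26} (1987), 153--171.

\bibitem{AC98}
E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES \textbf{88} (1998), 97--127.

\bibitem{CLTU}
A.-M.~Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. \textbf{800} (2023), 1--44.

\bibitem{CC}
D.~Chen and I.~Coskun, \emph{Extremal effective divisors on $\Mbar{1}{n}$}, Math. Ann. \textbf{359} (2014), 891--908.

\bibitem{DELV}
O.~Debarre, L.~Ein, R.~Lazarsfeld and C.~Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compos. Math. \textbf{147} (2011), 1793--1818.

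\bibitem{DJV}
O.~Debarre, Z.~Jiang and C.~Voisin, \emph{Pseudo-effective classes and pushforwards}, arXiv:1301.4002.

\bibitem{FL}
M.~Fulger and B.~Lehmann, \emph{Morphisms and faces of pseudo-effective cones}, arXiv:1601.03314.

\bibitem{FM}
M.~Fulger and T.~Murayama, \emph{New constructions of nef classes on self-products of curves}, arXiv:2101.09827.

\bibitem{HK}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem{Kn}
F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem{Mu17}
S.~Mullane, \emph{On the effective cone of $\Mbar{g}{n}$}, arXiv:1701.05893.

\bibitem{Mu20}
S.~Mullane, \emph{Non-polyhedral effective cones from the moduli space of curves}, arXiv:2001.08204.

\bibitem{Mu25}
S.~Mullane, \emph{Isoresidual fibrations and the birational geometry of moduli of pointed stable curves}, arXiv:2510.25044.

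\bibitem{Ra}
A.~Rabindranath, \emph{Some surfaces with non-polyhedral nef cones}, arXiv:1502.06061.

\end{thebibliography}

\end{document}
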